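\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{Ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\DIV}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\symm}{\mathbb{R}^{d\times d}_{\mathrm{sym}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\title[Non-Newtonian fluids with a measurable exponent]{Non-Newtonian fluids with a merely measurable growth exponent}
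\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study unsteady flows of an incompressible fluid in a bounded domain, for a monotone stress tensor of $(s(t,x)-1)$-growth. We prove that weak solutions satisfying the energy inequality exist, for arbitrary data and on arbitrary time intervals, whenever $s$ is bounded, measurable and $\operatorname{ess\,inf}s>2d/(d+2)$. This is the range known for constant exponents. No continuity of $s$ is needed, either in time or in space, and the oscillation of $s$ is arbitrary. The result extends to maximal monotone graphs with isotropic Musielak--Orlicz growth, without balance or $\Delta_2$ conditions. The main tool is a pointwise div--curl lemma for Young measures generated by $L^1$ solutions of the linear momentum balance.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The subject of this paper is the system
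\begin{equation}\label{sys}
\left\{\begin{array}{l}
\p_t u+\DIV(u\otimes u)+\nabla \pi=\DIV S(t,x,Du)+f,\\
\DIV u=0,
\end{array}\right.
\end{equation}
for the velocity $u$ and the pressure $\pi$ of a homogeneous incompressible fluid driven by a force $f$. The stress $S$ is a monotone function of the symmetric gradient $Du$. The system is posed in $\Omega_T:=(0,T)\times\Omega$, with $\Omega\subset\R^d$ bounded and $d\ge2$. We prescribe the initial velocity $u_0$ and require $u=0$ on $\p\Omega$.\\

\noindent For the power law $S\sim|Du|^{p-2}Du$ with constant $p$, weak solutions were constructed by Ladyzhenskaya and Lions \cite{Lad,Lions} for $p\ge\frac{3d+2}{d+2}$. Wolf \cite{Wolf} reached $p>\frac{2(d+1)}{d+2}$ by $L^\infty$-truncation, and Diening, R\r{u}\v{z}i\v{c}ka and Wolf \cite{DRW} reached $p>\frac{2d}{d+2}$ by Lipschitz truncation. See \cite{BDS,SX} for other proofs and \cite{BGMS} for implicit laws of Orlicz growth. The number $\frac{2d}{d+2}$ is the threshold for the compactness of the embedding $W^{1,p}_0\subset L^2$. Below it, there are generalized solutions with a Reynolds defect \cite{AF} and, on the torus, distributional solutions for all data which do not satisfy the energy inequality \cite{BMS}.\\

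\noindent In models of electrorheological fluids \cite{Ruz} the exponent depends on the electric field, and a typical law is
\begin{equation}\label{model}
S(t,x,Du)=|Du|^{s(t,x)-2}Du .
\end{equation}
The theory is then much less complete. For steady flows, the range $\inf s>\frac{2d}{d+2}$ was obtained in \cite{DMS} for log-H\"older continuous $s$; the removal of this continuity is discussed in \cite{dO}. For unsteady flows with continuous exponents we refer to \cite{Ruz,Kal,Ko}. Reaching $\inf s>\frac{2d}{d+2}$ in the unsteady case is proposed as an open problem in \cite[Section~6]{Ko}. Zhikov and Pastukhova \cite{Zh,ZP10,ZP12} admit measurable exponents, and their approach by compensated compactness is the closest in spirit to ours. Their lemmas work in fixed Lebesgue spaces determined by $\inf s$ and $\sup s$, and require additional restrictions on these numbers. Our starting point is the theorem of Bul\'i\v{c}ek, Gwiazda, Skrzeczkowski and Wo\'znicki \cite{BGSW}. It gives existence for $d=2,3$ and bounded exponents $s\ge\frac{3d+2}{d+2}$ that are measurable in time and log-H\"older continuous in space, uniformly in time.\\

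\noindent We improve both hypotheses of \cite{BGSW}. Weak solutions exist, in every dimension $d\ge 2$, for every \emph{measurable} exponent with
$$
\frac{2d}{d+2}<s_{\min}\le s(t,x)\le s_{\max}<\infty ,
$$
and they satisfy the energy inequality. For $d=3$ the bound $11/5$ is thus replaced by $6/5$, and for $d=2$ every $s_{\min}>1$ is admitted. We deduce this from a theorem on maximal monotone graphs with isotropic Musielak--Orlicz growth. That theorem also covers unsteady Prandtl--Eyring flows in the plane (for steady ones see \cite{BDF}), and unbounded exponents under an integrability condition which we show to be sharp.\\

\noindent The difficulty is to identify the weak limit of the stresses. This is usually done by testing the equation with a mollification or a truncation of the solution, and the continuity of $s$ serves to control such test functions. We use no such test function. Let $a_n=Dw_n$ and $b_n$ converge weakly to zero in $L^1$, where $w_n$ is solenoidal, $w_n\to0$ in $L^1$ and $\p_tw_n+\nabla\pi_n=\DIV b_n$. We show that the Young measure $\nu_z$ of $(a_n,b_n)$ satisfies, for almost every $z=(t,x)$ and for \emph{all} $\lambda,\mu>0$,
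\begin{equation}\label{intro:ineq}
\left|\int \T_\lambda a:\T_\mu b\diff\nu_z\right|\le C(d)\int\big(\mu\,(|a|-\lambda)_++\lambda\,(|b|-\mu)_+\big)\diff\nu_z ,
\end{equation}
where $\T_\lambda$ is the truncation at height $\lambda$. The exponent plays no role in this inequality. It enters only when $z$ has been fixed. We then take $\mu\sim\lambda^{s(z)-1}$ and let $\lambda\to\infty$, which gives $\int a:b\diff\nu_z=0$. Minty's argument is applied afterwards at the single point $z$.\\

\noindent Several ideas are borrowed. Div--curl inequalities for Young measures were used for monotone systems in \cite{DHM}, and related div--curl lemmas with low integrability are in \cite{CDM,BuDS}. The principle that the moments of a gradient Young measure matter more than the integrability of a generating sequence appears in \cite{Kri}. Estimates resembling \eqref{intro:ineq}, and the rescaling of time by $\lambda/\mu$, are familiar from parabolic Lipschitz truncation \cite{KL,DRW}. Our proof of \eqref{intro:ineq} uses instead the Calder\'on--Zygmund decomposition and the energy identity of the linear Stokes system. We make no claim for $s\le\frac{2d}{d+2}$; when $d\ge3$, the existence of weak solutions with the energy inequality for all data is, to our knowledge, open in that range even for constant $s$. Anisotropic growth, treated in \cite{GSW} for large exponents, is not covered either.\\

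\noindent Section~\ref{sec:2} contains the assumptions and the results. Section~\ref{sec:3} proves a truncation inequality for the Stokes system, and Section~\ref{sec:4} turns it into the div--curl lemma. Approximate solutions are constructed in Section~\ref{sec:5}, and the proofs are completed in Section~\ref{sec:6}. The appendices collect the linear theory and the classical results that we use.

\section{Preliminaries and the main result}\label{sec:2}

\noindent Throughout, $d\ge2$, $0<T<\infty$, $\Omega\subset\R^d$ is a bounded open set, $z=(t,x)$, and
$$
s_*:=\frac{2d}{d+2}\in[1,2).
$$
The operators $\nabla$, $\DIV$, $\Delta$ and $Du=\frac12(\nabla u+\nabla u^{\intercal})$ act on $x$ only. The space $\symm$ of symmetric matrices carries the scalar product $A:B$ and the associated norm. For a vector or a matrix $\xi$ and $\lambda>0$ we put
$$
\T_\lambda\xi:=\xi\,\min\{1,\lambda/|\xi|\},\qquad \T_\lambda 0:=0 .
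$$
This map is $1$-Lipschitz and $|\xi-\T_\lambda\xi|=(|\xi|-\lambda)_+$. Let $\mathcal V$ be the set of divergence-free fields in $C_c^\infty(\Omega;\R^d)$, and let $H$ and $V$ be its closures in $L^2$ and $W^{1,2}$. We equip $V$ with the norm $\|Dv\|_2$. We write $L^p_tL^q_x$ for $L^p(0,T;L^q(\Omega))$ and $C_w([0,T];H)$ for weakly continuous functions. For $s>1$ we put $s'=s/(s-1)$. The space $L^{s(t,x)}(\Omega_T)$ consists of the functions $\xi$ with $\int_{\Omega_T}|\xi/\Lambda|^{s(z)}\diff z<\infty$ for some $\Lambda>0$; for bounded $s$ one can take $\Lambda=1$.

\begin{Def}\label{def:weak}
Let $u_0\in H$ and $f\in L^1_tL^2_x$. A pair $(u,\chi)$ is a weak solution with data $(u_0,f)$ if the following hold.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} $u\in C_w([0,T];H)$, $u(0)=u_0$, and $\chi\in L^1(\Omega_T;\symm)$. After extending $u$ by zero outside $\Omega$, we have $Du\in L^1((0,T)\times\R^d)$. Moreover, $\chi:Du\in L^1(\Omega_T)$.
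\item\label{W2} For all $\phi\in C_c^\infty([0,T)\times\Omega;\R^d)$ with $\DIV\phi=0$,
$$
\int_{\Omega_T}\big(-u\cdot\p_t\phi-u\otimes u:\nabla\phi+\chi:D\phi\big)\diff z=\int_{\Omega_T}f\cdot\phi\diff z+\int_\Omega u_0\cdot\phi(0)\diff x .
$$
\item\label{W3} For $t_1=0$ and for almost every $t_1\in(0,T)$, and for all $t_2\in(t_1,T]$,
$$
\frac12\|u(t_2)\|_2^2+\int_{t_1}^{t_2}\!\!\int_\Omega\chi:Du\diff z\le\frac12\|u(t_1)\|_2^2+\int_{t_1}^{t_2}\!\!\int_\Omega f\cdot u\diff z .
$$
\end{enumerate}
\end{Def}

\noindent The condition on the extension in \ref{W1} expresses the no-slip boundary condition. By \ref{W1} and \ref{W3}, $u(t)\to u_0$ strongly in $L^2(\Omega)$ as $t\to0$.

\subsection*{Assumptions on the exponent and on the stress tensor}

\begin{Ass}\label{ass:s}
The function $s:\Omega_T\to(1,\infty)$ is measurable, and there are constants such that $s_*<s_{\min}\le s\le s_{\max}<\infty$ almost everywhere.
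\end{Ass}

\begin{Ass}\label{ass:S}
The map $S:\Omega_T\times\symm\to\symm$ has the following properties.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $S$ is a Carath\'eodory function.
\item\label{T2} (coercivity and growth) There are $c>0$ and $0\le h\in L^1(\Omega_T)$ such that, for a.e.\ $z$ and all $\xi$,
$$
c\,S(z,\xi):\xi\ge|\xi|^{s(z)}+|S(z,\xi)|^{s'(z)}-h(z).
$$
\item\label{T3} (monotonicity) $(S(z,\xi_1)-S(z,\xi_2)):(\xi_1-\xi_2)\ge0$ for a.e.\ $z$ and all $\xi_1,\xi_2$.
\end{enumerate}
\end{Ass}

\noindent These are the conditions on $S$ from \cite{BGSW}, except that $S(z,0)=0$ is not required.

\subsection*{Main result}

\begin{thm}\label{thm:main}
Let $\Omega$ be a bounded Lipschitz domain and let Assumptions~\ref{ass:s} and~\ref{ass:S} hold. Let $u_0\in H$, $f\in L^1_tL^2_x$ and $F\in L^{s'(t,x)}(\Omega_T;\symm)$. Then there exists
$$
u\in C_w([0,T];H)\cap L^{s_{\min}}(0,T;W^{1,s_{\min}}_0(\Omega))
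$$
with $Du\in L^{s(t,x)}(\Omega_T)$ and $S(\cdot,Du)\in L^{s'(t,x)}(\Omega_T)$, such that the pair $(u,\,S(\cdot,Du)+F)$ is a weak solution with data $(u_0,f)$.
\end{thm}

\noindent In other words, $u$ solves \eqref{sys} with the force $f+\DIV F$. This includes both classes of forces in \cite{BGSW}. Indeed, by Korn's inequality and the Hahn--Banach theorem, each element of $L^{s_{\min}'}(0,T;(W_0^{1,s_{\min}}(\Omega))^*)$ has the form $\DIV F$ with a symmetric $F\in L^{s'_{\min}}(\Omega_T)\subset L^{s'(t,x)}(\Omega_T)$.

\subsection*{General growth conditions}

\noindent We prove Theorem~\ref{thm:main} in a wider setting, at no additional cost. For a convex function $m:[0,\infty)\to[0,\infty)$ we write $m^*(\rho)=\sup_{r\ge0}(r\rho-m(r))$.

\begin{Ass}\label{ass:M}
The function $M:\Omega_T\times[0,\infty)\to[0,\infty)$ is measurable in $z$ and convex in the last variable, and $M(z,0)=0$. Its conjugate in the last variable is denoted by $M^*$. Moreover:
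\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} $M(\cdot,r)$ and $M^*(\cdot,r)$ belong to $L^1(\Omega_T)$ for every $r>0$;
\item\label{M2} for every $\eps>0$, the function $h_\eps(z):=\sup_{r\ge0}\big(r^{s_*}-\eps M(z,r)\big)$ satisfies $h_\eps(t,\cdot)\in L^1(\Omega)$ for a.e.\ $t$.
\end{enumerate}
\end{Ass}

\noindent For $d=2$ we have $h_\eps=\eps M^*(\cdot,1/\eps)$, so that \ref{M2} follows from \ref{M1}. If $M$ does not depend on $z$, the assumption says that $M(r)/r^{s_*}\to\infty$ as $r\to\infty$.

\begin{Ass}\label{ass:A}
For a.e.\ $z$, the set $\A(z)\subset\symm\times\symm$ is a maximal monotone graph. Moreover:
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} the resolvent $J_n(z,\xi):=(I+\frac1n\A(z))^{-1}\xi$ is measurable in $z$ for all $n\in\N$ and all $\xi$;
\item\label{G2} there are $\theta\in(0,1]$ and $0\le h\in L^1(\Omega_T)$ such that, for a.e.\ $z$,
$$
\sigma:\xi\ge M(z,\theta|\xi|)+M^*(z,\theta|\sigma|)-h(z)\qquad\text{for all }(\xi,\sigma)\in\A(z).
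$$
\end{enumerate}
\end{Ass}

\begin{thm}\label{thm:general}
Let $\Omega$ be a bounded open set and let Assumptions~\ref{ass:M} and~\ref{ass:A} hold. For all $u_0\in H$ and $f\in L^1_tL^2_x$ there is a weak solution $(u,\chi)$ with $(Du(z),\chi(z))\in\A(z)$ for a.e.\ $z\in\Omega_T$.
\end{thm}

\begin{rem}
The subdifferential of $\xi\mapsto M(z,|\xi|)$ satisfies Assumption~\ref{ass:A} with $\theta=1$ and $h=0$. Hence Theorem~\ref{thm:general} applies to the following laws.
\begin{itemize}
\item Prandtl--Eyring fluids for $d=2$: $M(r)=\int_0^r\operatorname{arsinh}\rho\diff\rho$.
\item Double phase fluids: $M=r^p+\alpha(z)r^q$ with $q>p>s_*$ and $0\le\alpha\in L^1(\Omega_T)$. There is no bound on $q-p$.
\item Herschel--Bulkley fluids: $M=\tau(z)r+r^{s(z)}$ with $0\le\tau\in L^1(\Omega_T)$ and $s$ as in Assumption~\ref{ass:s}.
\end{itemize}
\end{rem}

\noindent The exponent may also approach both ends of the interval $(s_*,\infty)$.

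\begin{cor}\label{cor:unbounded}
Let $s:\Omega_T\to(s_*,\infty)$ be measurable and suppose that, for every $\lambda>1$,
\begin{equation}\label{expint}
\lambda^{s},\ \lambda^{s'}\in L^1(\Omega_T),\qquad \lambda^{1/(s(t,\cdot)-s_*)}\in L^1(\Omega)\ \text{ for a.e.\ }t .
\end{equation}
Let $S$ satisfy Assumption~\ref{ass:S}. For all $u_0\in H$ and $f\in L^1_tL^2_x$ there is a weak solution $(u,S(\cdot,Du))$, and $|Du|^s+|S(\cdot,Du)|^{s'}\in L^1(\Omega_T)$.
\end{cor}

\noindent The first condition in \eqref{expint}, and with it the condition on $M$ in \ref{M1}, cannot be dropped.

\begin{prop}\label{prop:sharp}
Let $s=s(t):(0,T)\to[2,\infty)$ be nonincreasing, let $S$ be given by \eqref{model}, and let $f=0$. Assume that $\int_0^T\lambda^{s(t)}\diff t=\infty$ for some $\lambda>1$. If $u_0\in H$ and $Du_0\notin L^\infty(\Omega)$, then no $u\in L^\infty(0,T;H)$ with $Du\in L^{s(t,x)}(\Omega_T)$ and $\chi:=S(\cdot,Du)\in L^1(\Omega_T)$ satisfies \ref{W2}.
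\end{prop}

\noindent For such exponents, therefore, the problem is solvable for all $u_0\in H$ if and only if $\lambda^s$ is integrable for all $\lambda>1$.

\section{A truncation inequality for the Stokes system}\label{sec:3}

\noindent In this section all constants depend only on $d$, unless stated otherwise. For $X\in L^2(\R^{1+d};\symm)$ with bounded support, let $v=\G X$ be the finite energy solution of
\begin{equation}\label{stokes}
\p_tv-\DIV Dv+\nabla\pi=\DIV X,\qquad \DIV v=0\qquad\text{in }\R^{1+d}
\end{equation}
which vanishes for large negative times. We put $KX:=D\G X$.

\noindent A \emph{parabolic dyadic cube} is a set $R=[t_0,t_0+\ell^2)\times(x_0+[0,\ell)^d)$ with $\ell\in2^{\mathbb Z}$, $t_0\in\ell^2\mathbb Z$ and $x_0\in\ell\mathbb Z^d$. Two such cubes are nested or disjoint, and the parent of $R$ has measure $2^{d+2}|R|$. We set
$$
\varrho(t,x):=|x|+|t|^{1/2},\qquad R^*:=\{z:\varrho(z-(t_0,x_0))\le4d\ell\},
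$$
so that $R\subset R^*$ and $|R^*|\le C|R|$. The next two lemmas are standard; their proofs are given in Appendix~\ref{app:stokes}.

\begin{lem}\label{lem:K}
Let $X,\beta,X_n\in L^2(\R^{1+d};\symm)$ have bounded supports.
\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} $\|KX\|_2\le\|X\|_2$ and $\int_{\R^{1+d}}KX:(X+KX)\diff z\le0$.
\item\label{K2} If $\beta$ vanishes outside a parabolic dyadic cube $R$ and $\int\beta\diff z=0$, then $\int_{\R^{1+d}\setminus R^*}|K\beta|\diff z\le C\|\beta\|_1$.
\item\label{K3} If all $X_n$ vanish outside one bounded set and $X_n\wto0$ in $L^1$, then $\G X_n\to0$ in $L^1_{\mathrm{loc}}(\R^{1+d})$.
\end{enumerate}
\end{lem}

\noindent By a \emph{cylinder} we mean the product of a bounded open interval and an open ball.

\begin{lem}\label{lem:interior}
Let $Q'\Subset Q$ be cylinders. Suppose that $y\in L^1(Q;\R^d)$, $\DIV y=0$, and $\int_Qy\cdot(\p_t\phi+\frac12\Delta\phi)\diff z=0$ for all $\phi\in C_c^\infty(Q;\R^d)$ with $\DIV\phi=0$. Then $\|\nabla y\|_{L^1(Q')}\le C(Q,Q')\|y\|_{L^1(Q)}$.
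\end{lem}

\noindent If $\p_tw+\nabla\pi=\DIV b$, $\DIV w=0$ and $a=Dw$, then $w$ solves \eqref{stokes} with $X=b-a$. We therefore expect $a$ to be close to $K(b-a)$, which explains the remainder $r$ in the key estimate below.

\begin{thm}\label{thm:CZ}
Let $Q$ be a cylinder and $a,b\in L^2(Q;\symm)$. Put $X:=\mathbf 1_Q(b-a)$, and $r:=a-KX$ on $Q$. Then, with a constant $C_0=C_0(d)$,
\begin{equation}\label{CZ}
\int_Q\T_1a:\T_1b\diff z\le C_0\int_Q\big((|a|-1)_++(|b|-1)_++\min\{|r|,1\}\big)\diff z .
\end{equation}
\end{thm}

\begin{proof}
Let $E:=(|a|-1)_++(|b|-1)_+$ on $Q$ and $E:=0$ elsewhere, so that $|X|\le2+E$ on $\R^{1+d}$. Denote by $\mathcal E$ the integral on the right-hand side of \eqref{CZ}.\\

\noindent\underline{Step 1: Decomposition.} Let $R_j$ be the maximal parabolic dyadic cubes on which the mean value of $|X|$ exceeds $3$. They are disjoint, and
$$
3|R_j|<\int_{R_j}|X|\diff z\le2|R_j|+\int_{R_j}E\diff z,\qquad\text{whence}\qquad\sum_j|R_j|\le\mathcal E .
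$$
Each $R_j$ meets $Q$, so all of them lie in one bounded set. By maximality, the mean value of $|X|$ on $R_j$ is at most $3\cdot2^{d+2}$. By the differentiation theorem, $|X|\le3$ a.e.\ outside $\bigcup_jR_j$. Write $(X)_{R_j}$ for the mean value of $X$ on $R_j$, and put
$$
\beta_j:=\mathbf 1_{R_j}\big(X-(X)_{R_j}\big),\qquad\beta:=\sum_j\beta_j,\qquad g:=X-\beta .
$$
Then $|g|\le3\cdot2^{d+2}$ and $\|\beta_j\|_1\le C|R_j|$, and the series converges in $L^2$. By the first part of \ref{K1}, $K\beta=\sum_jK\beta_j$ in $L^2$, so that $|K\beta|\le\sum_j|K\beta_j|$ a.e. Define the bad set
$$
B:=\bigcup_jR_j^*\ \cup\ \{E>1\}\ \cup\ \{z\in Q:|r(z)|>1\},
$$
and let $\eta:=r+K\beta$ on $Q$. From the bounds above and \ref{K2} we get
\begin{equation}\label{bad}
|B|\le C\mathcal E,\qquad\int_{Q\setminus B}|\eta|\diff z\le\int_Q\min\{|r|,1\}\diff z+C\sum_j\|\beta_j\|_1\le C\mathcal E .
\end{equation}

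\noindent\underline{Step 2: Energy inequality for the bounded part.} Let $q:=Kg:(g+Kg)$. By \ref{K1}, $\int_{\R^{1+d}}q\diff z\le0$. We bound $q$ from below on three sets.
\begin{itemize}
\item On $B$ we have $q\ge-\frac14|g|^2\ge-C$.
\item Outside $Q\cup B$ we have $g=X=0$, so $q\ge0$.
\item On $Q\setminus B$ we have $g=b-a$ and $Kg=KX-K\beta=a-\eta$. Since $|a|,|b|\le2$ there,
$$
q=(a-\eta):(b-\eta)\ge a:b-4|\eta|\ge\T_1a:\T_1b-2E-4|\eta| .
$$
In the last step we used $a:b-\T_1a:\T_1b=(a-\T_1a):b+\T_1a:(b-\T_1b)$.
\end{itemize}
Integrating these bounds gives
$$
\int_{Q\setminus B}\T_1a:\T_1b\diff z\le C|B|+2\int_QE\diff z+4\int_{Q\setminus B}|\eta|\diff z .
$$
On $Q\cap B$ we use $\T_1a:\T_1b\le1$. Now \eqref{CZ} follows from \eqref{bad}.
\end{proof}

\section{A pointwise div--curl lemma}\label{sec:4}

\noindent The facts on Young measures used from now on are listed in Lemma~\ref{lem:YM}. The next theorem involves only $L^1$ information about the sequences. Its exceptional set does not depend on the function $m$, and this is why no regularity of the exponent will be needed.

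\begin{thm}\label{thm:divcurl}
Let $U\subset\R^{1+d}$ be bounded and open. Let $w_n\in L^1(U;\R^d)$ and $b_n\in L^1(U;\symm)$ satisfy $\DIV w_n=0$, $a_n:=Dw_n\in L^1(U;\symm)$, and
\begin{equation}\label{constraint}
\int_U\big(-w_n\cdot\p_t\phi+b_n:D\phi\big)\diff z=0\qquad\text{for all }\phi\in C_c^\infty(U;\R^d)\text{ with }\DIV\phi=0 .
\end{equation}
Assume that $w_n\to0$ strongly in $L^1(U)$, that $a_n\wto0$ and $b_n\wto0$ weakly in $L^1(U)$, and that $(a_n,b_n)$ generates the Young measure $\nu$. Then there is a null set $N$ such that the following hold for every $z\in U\setminus N$.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} Inequality \eqref{intro:ineq} is true for all $\lambda,\mu>0$, with $C(d)=C_0$.
\item\label{D2} Let $\vartheta>0$, and let $m:[0,\infty)\to[0,\infty)$ be convex with $m(0)=0$ and $m(r)/r\to\infty$ as $r\to\infty$. If
\begin{equation}\label{moments}
\int\big(m(\vartheta|a|)+m^*(\vartheta|b|)\big)\diff\nu_z(a,b)<\infty ,
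\end{equation}
then $a:b$ is $\nu_z$-integrable and $\int a:b\diff\nu_z(a,b)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Consider the globally Lipschitz functions
$$
\Psi_{\lambda,\mu}(a,b):=\T_\lambda a:\T_\mu b-C_0\,\mu\,(|a|-\lambda)_+-C_0\,\lambda\,(|b|-\mu)_+ .
$$
We first prove that, for every cylinder $Q\Subset U$, all $\lambda,\mu>0$ and both signs,
\begin{equation}\label{limsup}
\limsup_{n\to\infty}\int_Q\Psi_{\lambda,\mu}(a_n,\pm b_n)\diff z\le0 .
\end{equation}

\noindent\underline{Step 1: The case $\lambda=\mu=1$ with the plus sign.} Mollify $w_n$ and $b_n$ in $(t,x)$ at a scale smaller than $\operatorname{dist}(Q,\p U)$, and so small that $w_n$, $a_n$, $b_n$ change by at most $1/n$ in $L^1(Q)$. This preserves on $Q$ the linear equations and the convergences. It does not change the left-hand side of \eqref{limsup}, because $\Psi_{1,1}$ is Lipschitz. Hence we may assume that $a_n,b_n\in L^2(Q)$ for each $n$.

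Put $X_n:=\mathbf 1_Q(b_n-a_n)$ and $y_n:=w_n-\G X_n$. By \eqref{constraint} and \eqref{stokes}, both $v=w_n$ and $v=\G X_n$ satisfy
$$
\int_Q\big(-v\cdot\p_t\phi+Dv:D\phi\big)\diff z=-\int_QX_n:D\phi\diff z
$$
for all divergence-free $\phi\in C_c^\infty(Q;\R^d)$. For such $\phi$ we have $\DIV D\phi=\frac12\Delta\phi$, so Lemma~\ref{lem:interior} applies to $y_n$. By \ref{K3}, $y_n\to0$ in $L^1(Q)$. Consequently
$$
r_n:=a_n-KX_n=Dy_n\to0\qquad\text{in }L^1(Q')\text{ for every cylinder }Q'\Subset Q .
$$
It follows that $\int_Q\min\{|r_n|,1\}\diff z\to0$, and Theorem~\ref{thm:CZ} gives \eqref{limsup} in this case.\\

\noindent\underline{Step 2: Scaling.} Let $\kappa:=\pm\lambda/\mu$ and
$$
\widetilde w_n(t,x):=\lambda^{-1}w_n(\kappa t,x),\qquad\widetilde b_n(t,x):=\pm\mu^{-1}b_n(\kappa t,x).
$$
These sequences satisfy \eqref{constraint} and the same convergences on the rescaled domain, and cylinders are mapped to cylinders. Since $\Psi_{\lambda,\mu}(a,b)=\lambda\mu\,\Psi_{1,1}(a/\lambda,b/\mu)$, Step~1 applied to $(\widetilde w_n,\widetilde b_n)$ proves \eqref{limsup} in general.\\

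\noindent\underline{Step 3: Proof of \ref{D1}.} By the Dunford--Pettis theorem, $a_n$ and $b_n$ are equi-integrable. Hence so is $\Psi_{\lambda,\mu}(a_n,\pm b_n)$, and \eqref{limsup} becomes
$$
\int_Q\int\Psi_{\lambda,\mu}(a,\pm b)\diff\nu_z\diff z\le0\qquad\text{for every cylinder }Q\Subset U .
$$
By the Lebesgue differentiation theorem there is a null set $N$ outside of which $\int\Psi_{\lambda,\mu}(a,\pm b)\diff\nu_z\le0$ for all rational $\lambda,\mu>0$. We enlarge $N$ so that $\nu_z$ has a finite first moment for $z\notin N$. Dominated convergence then extends the inequality to all $\lambda,\mu>0$. This is \ref{D1}.\\

\noindent\underline{Step 4: Proof of \ref{D2}.} Fix $z\notin N$. For large $\lambda$ define $\mu=\mu(\lambda)$ by $\vartheta\mu=m'_+(\vartheta\lambda)$, where $m'_+$ is the right derivative. By convexity $m(\vartheta\lambda)\le\vartheta^2\lambda\mu$, so $\mu\to\infty$ as $\lambda\to\infty$. Furthermore,
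\begin{align*}
m(\vartheta|a|)&\ge m(\vartheta\lambda)+\vartheta^2\mu\,(|a|-\lambda)\ge\vartheta^2\mu\,(|a|-\lambda),\\
m^*(\vartheta|b|)&\ge\vartheta^2\lambda|b|-m(\vartheta\lambda)\ge\vartheta^2\lambda\,(|b|-\mu).
\end{align*}
Therefore \ref{D1} yields
$$
\left|\int\T_\lambda a:\T_\mu b\diff\nu_z\right|\le\frac{C_0}{\vartheta^2}\left(\int_{\{|a|>\lambda\}}m(\vartheta|a|)\diff\nu_z+\int_{\{|b|>\mu\}}m^*(\vartheta|b|)\diff\nu_z\right).
$$
By \eqref{moments}, the right-hand side tends to zero as $\lambda\to\infty$. On the left-hand side we pass to the limit by dominated convergence, using $|a||b|\le\vartheta^{-2}\big(m(\vartheta|a|)+m^*(\vartheta|b|)\big)$.
\end{proof}

\section{The approximating problem}\label{sec:5}

\noindent In this section Assumptions~\ref{ass:M} and~\ref{ass:A} hold, and constants may depend on the data but not on $n$. We replace the graph by its Yosida approximation
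$$
S^n(z,\xi):=n\big(\xi-J_n(z,\xi)\big).
$$
Recall from \cite[Chapter~II]{Bre} that $J_n(z,\cdot)$ is $1$-Lipschitz, that $S^n(z,\cdot)$ is monotone and $n$-Lipschitz, and that $(J_n(z,\xi),S^n(z,\xi))\in\A(z)$. By \ref{G1}, both maps are Carath\'eodory functions. Applying \ref{G2} to the pair $(J_n(z,0),S^n(z,0))$ gives $-\frac1n|S^n(z,0)|^2\ge-h(z)$, so that $S^n(\cdot,0)\in L^2(\Omega_T)$.

We choose $f_n\in L^2(\Omega_T)$ with $f_n\to f$ in $L^1_tL^2_x$ and consider the problem
\begin{equation}\label{approx}
\p_tu_n+\DIV(\T_nu_n\otimes\T_nu_n)+\nabla\pi_n=\DIV\Big(S^n(z,Du_n)+\frac1nDu_n\Big)+f_n
\end{equation}
with $\DIV u_n=0$ and $u_n(0)=u_0$. We use the notation
\begin{equation}\label{esigma}
e_n:=J_n(\cdot,Du_n),\qquad\sigma_n:=S^n(\cdot,Du_n),\qquad\Sigma_n:=\sigma_n+\frac1nDu_n-\T_nu_n\otimes\T_nu_n .
\end{equation}
Thus $(e_n,\sigma_n)\in\A(z)$ and $Du_n=e_n+\frac1n\sigma_n$ almost everywhere.

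\begin{thm}\label{thm:approx}
For every $n$ there is $u_n\in C([0,T];H)\cap L^2(0,T;V)$ with $\p_tu_n\in L^2(0,T;V^*)$ and $u_n(0)=u_0$ such that, for a.e.\ $t$,
\begin{equation}\label{approx:weak}
\langle\p_tu_n,\varphi\rangle+\int_\Omega\Sigma_n:D\varphi\diff x=\int_\Omega f_n\cdot\varphi\diff x\qquad\text{for all }\varphi\in V .
\end{equation}
Moreover, for $0\le t_1<t_2\le T$,
\begin{multline}\label{approx:energy}
\frac12\|u_n(t_2)\|_2^2+\int_{t_1}^{t_2}\!\!\int_\Omega\Big(\sigma_n:e_n+\frac1n|\sigma_n|^2+\frac1n|Du_n|^2\Big)\diff z\\
=\frac12\|u_n(t_1)\|_2^2+\int_{t_1}^{t_2}\!\!\int_\Omega f_n\cdot u_n\diff z .
\end{multline}
\end{thm}

\begin{proof}
Define $\mathcal B(t):V\to V^*$ by
$$
\langle\mathcal B(t)v,\varphi\rangle:=\int_\Omega\Big(S^n(t,x,Dv)+\frac1nDv-\T_nv\otimes\T_nv\Big):D\varphi\diff x .
$$
The map $v\mapsto\T_nv\otimes\T_nv$ is $2n$-Lipschitz on $\R^d$. Hence $\mathcal B(t)$ is Lipschitz uniformly in $t$, $\mathcal B(\cdot)0\in L^2(0,T;V^*)$, and
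$$
\langle\mathcal B(t)v-\mathcal B(t)w,v-w\rangle\ge\frac1{2n}\|D(v-w)\|_2^2-2n^3\|v-w\|_2^2 .
$$
Lemma~\ref{lem:monotone} provides $u_n$.

We have $\T_nv\otimes\T_nv=\Phi(|v|^2)\,v\otimes v$ for a continuous function $\Phi$. Let $\Theta$ be a primitive of $\Phi$. For $v\in\mathcal V$,
$$
\int_\Omega\T_nv\otimes\T_nv:Dv\diff x=\frac12\int_\Omega v\cdot\nabla\Theta(|v|^2)\diff x=0,
$$
and by density the left-hand side vanishes for all $v\in V$. Taking $\varphi=u_n(t)$ in \eqref{approx:weak} and using $Du_n=e_n+\frac1n\sigma_n$ gives \eqref{approx:energy}.
\end{proof}

\begin{thm}\label{thm:estimates}
The solutions from Theorem~\ref{thm:approx} have the following properties.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} $L:=\sup_n\sup_t\|u_n(t)\|_2<\infty$.
\item\label{B2} $\sigma_n:e_n$, $M(\cdot,\theta|e_n|)$ and $M^*(\cdot,\theta|\sigma_n|)$ are bounded in $L^1(\Omega_T)$.
\item\label{B3} $\frac1n\sigma_n\to0$ and $\frac1nDu_n\to0$ in $L^2(\Omega_T)$.
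\item\label{B4} $e_n$ and $\sigma_n$ are bounded in $L^1(\Omega_T)$ and equi-integrable.
\item\label{B5} There is $u\in C_w([0,T];H)$ such that, along a subsequence, $u_n(t)\wto u(t)$ in $H$ for every $t\in[0,T]$.
\item\label{B6} Along this subsequence, $u_n\to u$ strongly in $L^2(\Omega_T)$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $\sigma_n:e_n\ge-h$, identity \eqref{approx:energy} gives
$$
\frac12\sup_t\|u_n(t)\|_2^2\le\frac12\|u_0\|_2^2+\|h\|_1+\|f_n\|_{L^1_tL^2_x}\sup_t\|u_n(t)\|_2 .
$$
This proves \ref{B1}. Using \eqref{approx:energy} once more, together with \ref{G2}, we get \ref{B2} and the bound $\frac1n\int_{\Omega_T}(|\sigma_n|^2+|Du_n|^2)\diff z\le C$, which implies \ref{B3}.

For a measurable set $A\subset\Omega_T$ and $\rho>0$, Young's inequality and \ref{B2} give
$$
\rho\,\theta\int_A\big(|e_n|+|\sigma_n|\big)\diff z\le C+\int_A\big(M^*(z,\rho)+M(z,\rho)\big)\diff z .
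$$
Taking first $\rho$ large and then $|A|$ small, we deduce \ref{B4} from \ref{M1}.

Let $\varphi\in\mathcal V$. By \eqref{approx:weak}, \ref{B1}, \ref{B3}, \ref{B4} and the convergence of $f_n$, the derivatives of the functions $t\mapsto\int_\Omega u_n(t)\cdot\varphi\diff x$ are equi-integrable on $(0,T)$. These functions are thus equicontinuous. The Arzel\`a--Ascoli theorem, \ref{B1} and a diagonal argument yield \ref{B5}.\\

\noindent It remains to prove \ref{B6}. This is the only place where \ref{M2} is used. Extend all functions by zero outside $\Omega$. Divide $\R^d$ into a grid of cubes of side $\delta$, and let $P$ range over the finitely many cubes that meet $\Omega$. Let $\Pi_\delta$ be the orthogonal projection in $L^2(\R^d;\R^d)$ onto the fields that are rigid motions on each $P$ and vanish elsewhere. Put
$$
y_{n,\delta}(t):=\|u_n(t)-\Pi_\delta u_n(t)\|_2\le L .
$$
Since $\Pi_\delta$ has finite rank, \ref{B5} gives $\|\Pi_\delta u_n(t)\|_2\to\|\Pi_\delta u(t)\|_2\le\|u(t)\|_2$ for every $t$. By the Pythagorean theorem and dominated convergence,
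\begin{equation}\label{pyth}
\limsup_{n\to\infty}\|u_n\|_{L^2(\Omega_T)}^2\le\|u\|_{L^2(\Omega_T)}^2+L^{2-s_*}\limsup_{n\to\infty}\int_0^Ty_{n,\delta}^{s_*}\diff t .
\end{equation}
Let $\gamma:=2/s_*>1$. By Lemma~\ref{lem:korn}, for a.e.\ $t$,
$$
y_{n,\delta}^{s_*}(t)\le C\bigg(\sum_P\Big(\int_P|Du_n(t)|^{s_*}\diff x\Big)^{\gamma}\bigg)^{1/\gamma}.
$$
Fix $\eps>0$. The definition of $h_\eps$ and the identity $Du_n=e_n+\frac1n\sigma_n$ give
$$
|Du_n|^{s_*}\le C(G_n+h_\eps),\qquad G_n:=\eps M(\cdot,\theta|e_n|)+\Big|\frac{\sigma_n}n\Big|^{s_*},
$$
where $C$ does not depend on $\eps$. We use the triangle inequality in $\ell^\gamma$, the bound $\|\cdot\|_{\ell^\gamma}\le\|\cdot\|_{\ell^1}$ and $y_{n,\delta}\le L$ to obtain
$$
y_{n,\delta}^{s_*}(t)\le C\int_\Omega G_n(t)\diff x+\min\{L^{s_*},C\omega_\delta(t)\},
$$
where
$$
\omega_\delta(t):=\bigg(\sum_P\Big(\int_Ph_\eps(t)\diff x\Big)^\gamma\bigg)^{1/\gamma}\le\|h_\eps(t)\|_1^{1/\gamma}\,\max_P\Big(\int_Ph_\eps(t)\diff x\Big)^{1-1/\gamma}.
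$$
By \ref{M2}, $\omega_\delta(t)\to0$ as $\delta\to0$ for a.e.\ $t$. By \ref{B2} and \ref{B3}, $\limsup_n\|G_n\|_{L^1(\Omega_T)}\le C\eps$. Hence
$$
\limsup_{\delta\to0}\,\limsup_{n\to\infty}\int_0^Ty_{n,\delta}^{s_*}\diff t\le C\eps .
$$
As $\eps$ is arbitrary, \eqref{pyth} shows that $\limsup_n\|u_n\|_{L^2(\Omega_T)}\le\|u\|_{L^2(\Omega_T)}$. By \ref{B1} and \ref{B5} we also have $u_n\wto u$ in $L^2(\Omega_T)$, and \ref{B6} follows.
\end{proof}

\section{Proof of the existence results}\label{sec:6}

\begin{proof}[Proof of Theorem~\ref{thm:general}] We proceed in five steps.\\

\noindent\underline{Step 1: Compactness and the limit equation.} By Theorem~\ref{thm:estimates}, the Dunford--Pettis theorem and Lemma~\ref{lem:YM}, there is a subsequence for which:
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} $u_n(t)\wto u(t)$ in $H$ for all $t$, and $u_n(t)\to u(t)$ in $H$ for a.e.\ $t$;
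\item\label{C2} $u_n\to u$ in $L^2(\Omega_T)$ and $\T_nu_n\otimes\T_nu_n\to u\otimes u$ in $L^1(\Omega_T)$;
\item\label{C3} $e_n\wto Du$, $Du_n\wto Du$ and $\sigma_n\wto\chi$ in $L^1(\Omega_T)$, for some $\chi$;
\item\label{C4} $(e_n,\sigma_n)$ generates a Young measure $\nu_z$ with barycenter $(Du(z),\chi(z))$.
\end{enumerate}
For \ref{C2} note that $\|\T_nu_n-u\|_2\le\|u_n-u\|_2+\|\T_nu-u\|_2\to0$. For \ref{C3} we use $Du_n-e_n\to0$ in $L^2$, which is \ref{B3}. Since $u_n(t)\in V$, the symmetric gradient of the zero extension of $u_n$ is the zero extension of $Du_n$. This passes to the limit, so the extension of $u$ satisfies $Du\in L^1((0,T)\times\R^d)$. Clearly $u(0)=u_0$.

By \ref{B3}, \ref{C2} and \ref{C3}, $\Sigma_n\wto\chi-u\otimes u$ in $L^1(\Omega_T)$. We test \eqref{approx:weak} with $\phi$ as in \ref{W2}, integrate by parts in time and let $n\to\infty$. This gives \ref{W2}.\\

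\noindent\underline{Step 2: Support and moments of the Young measure.} The bounded Carath\'eodory function
$$
(z,\xi,\sigma)\mapsto\min\{1,|\xi-J_1(z,\xi+\sigma)|\}
$$
vanishes exactly when $(\xi,\sigma)\in\A(z)$. It vanishes along $(e_n,\sigma_n)$, so $\nu_z$ is concentrated on $\A(z)$ for a.e.\ $z$. On $\A(z)$ we have $\sigma:\xi+h(z)\ge0$. Applying Lemma~\ref{lem:YM} to $(\sigma:\xi+h(z))_+$ gives
\begin{equation}\label{lsc}
\int_{t_1}^{t_2}\!\!\int_\Omega\int\sigma:\xi\diff\nu_z\diff z\le\liminf_{n\to\infty}\int_{t_1}^{t_2}\!\!\int_\Omega\sigma_n:e_n\diff z\qquad(0\le t_1<t_2\le T).
\end{equation}
In view of \ref{B2}, the function $z\mapsto\int\sigma:\xi\diff\nu_z$ is integrable. By \ref{G2},
\begin{equation}\label{numoments}
\int\big(M(z,\theta|\xi|)+M^*(z,\theta|\sigma|)\big)\diff\nu_z(\xi,\sigma)<\infty\qquad\text{for a.e.\ }z .
\end{equation}

\noindent\underline{Step 3: The div--curl identity.} Extend $f_n-f$ by zero outside $\Omega$, and let $Y_n$ be the diagonal matrix with entries
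$$
(Y_n)_{ii}(t,x):=\int_{-\infty}^{x_i}(f_n-f)_i(t,x_1,\dots,x_{i-1},\tau,x_{i+1},\dots,x_d)\diff\tau .
$$
Then $\DIV Y_n=f_n-f$ and $Y_n\to0$ in $L^1(\Omega_T)$. Put
$$
w_n:=u_n-u,\qquad a_n:=Dw_n,\qquad b_n:=\Sigma_n-(\chi-u\otimes u)+Y_n .
$$
Subtracting \ref{W2} from the weak form of \eqref{approx}, we see that \eqref{constraint} holds on $U=\Omega_T$. By \ref{B3} and \ref{C2},
$$
a_n-(e_n-Du)\to0,\qquad b_n-(\sigma_n-\chi)\to0\qquad\text{strongly in }L^1(\Omega_T).
$$
Thus all hypotheses of Theorem~\ref{thm:divcurl} are met. The Young measure of $(a_n,b_n)$ is the image of $\nu_z$ under the translation $(\xi,\sigma)\mapsto(\xi-Du(z),\sigma-\chi(z))$.

By \ref{M1}, for a.e.\ $z$ both $m:=M(z,\cdot)$ and $m^*$ are finite. In particular, $m(r)/r\to\infty$. By convexity,
$$
m\Big(\frac\theta2|\xi-Du(z)|\Big)\le\frac12m(\theta|\xi|)+\frac12m(\theta|Du(z)|),
$$
and the same inequality holds for $m^*$, $\sigma$ and $\chi(z)$. Hence \eqref{numoments} implies \eqref{moments} with $\vartheta=\theta/2$. Now \ref{D2} gives $\int(\sigma-\chi(z)):(\xi-Du(z))\diff\nu_z=0$. By \ref{C4} this means
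\begin{equation}\label{identity}
\int\sigma:\xi\diff\nu_z=\chi(z):Du(z)\qquad\text{for a.e.\ }z\in\Omega_T .
\end{equation}
In particular $\chi:Du\in L^1(\Omega_T)$, which completes the proof of \ref{W1}.\\

\noindent\underline{Step 4: Pointwise monotonicity argument.} Fix $z$ such that $\A(z)$ is maximal monotone, $\nu_z$ is concentrated on $\A(z)$ and has the barycenter given in \ref{C4}, and \eqref{identity} holds. For every $(\xi_0,\sigma_0)\in\A(z)$,
$$
0\le\int(\sigma-\sigma_0):(\xi-\xi_0)\diff\nu_z=(\chi(z)-\sigma_0):(Du(z)-\xi_0).
$$
By maximality, $(Du(z),\chi(z))\in\A(z)$.\\

\noindent\underline{Step 5: Energy inequality.} Let $t_1$ be such that $u_n(t_1)\to u(t_1)$ strongly in $H$. This is the case for $t_1=0$ and, by \ref{C1}, for a.e.\ $t_1$. In \eqref{approx:energy} we discard the two nonnegative terms with the factor $\frac1n$ and let $n\to\infty$. On the left-hand side we use the weak convergence of $u_n(t_2)$, together with \eqref{lsc} and \eqref{identity}. The term with the force converges by \ref{B1}, \ref{C1} and the convergence $f_n\to f$ in $L^1_tL^2_x$. We obtain \ref{W3}.
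\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unbounded}]
Take $M(z,r):=r^{s(z)}$. Young's inequality gives $M^*(z,\rho)\le\rho^{s'(z)}$. Also $r^{s_*}-\eps r^{s}\le0$ unless $r^{s-s_*}<1/\eps$, so that $h_\eps\le\eps^{-s_*/(s-s_*)}$. Hence \eqref{expint} implies Assumption~\ref{ass:M}.

Let $\A(z)$ be the graph of $S(z,\cdot)$. It is maximal monotone because $S(z,\cdot)$ is monotone and continuous. The point $J_n(z,\xi)$ is the unique zero of the Carath\'eodory function $\eta\mapsto\eta+\frac1nS(z,\eta)-\xi$. It belongs to a given compact set if and only if the infimum of $|\eta+\frac1nS(z,\eta)-\xi|$ over a countable dense subset of that set is zero. This proves \ref{G1}. With $\theta:=\min\{1,1/c\}$, condition \ref{T2} and convexity give
$$
S:\xi\ge\theta M(z,|\xi|)+\theta M^*(z,|S|)-\frac hc\ge M(z,\theta|\xi|)+M^*(z,\theta|S|)-\frac hc ,
$$
which is \ref{G2}. Theorem~\ref{thm:general} now provides a weak solution with $\chi=S(\cdot,Du)$. The last assertion follows from $\chi:Du\in L^1(\Omega_T)$ and \ref{T2}.
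\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Under Assumption~\ref{ass:s} the functions in \eqref{expint} are bounded. Moreover,
$$
c|F||\xi|\le\frac12|\xi|^s+C|F|^{s'},\qquad|S+F|^{s'}\le C\big(|S|^{s'}+|F|^{s'}\big),
$$
with $C$ depending only on $c$, $s_{\min}$ and $s_{\max}$. Hence $S+F$ satisfies Assumption~\ref{ass:S} with different $c$ and $h$. Corollary~\ref{cor:unbounded}, applied to $S+F$, gives a weak solution with $Du\in L^{s(t,x)}(\Omega_T)$ and $S(\cdot,Du)\in L^{s'(t,x)}(\Omega_T)$.

The zero extension of $u$ has compact support in $x$ and satisfies $Du\in L^{s_{\min}}((0,T)\times\R^d)$, where $s_{\min}>1$. By the Korn and Poincar\'e inequalities, $u\in L^{s_{\min}}(0,T;W^{1,s_{\min}}(\R^d))$. Since $u$ vanishes outside the Lipschitz domain $\Omega$, we conclude that $u\in L^{s_{\min}}(0,T;W_0^{1,s_{\min}}(\Omega))$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
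Suppose that such a function $u$ exists. By \ref{W2}, for each $\varphi\in\mathcal V$ the function $t\mapsto\int_\Omega u(t)\cdot\varphi\diff x$ agrees a.e.\ with a continuous function whose value at zero is $\int_\Omega u_0\cdot\varphi\diff x$. Hence $u(t)\wto u_0$ in $H$ as $t\to0$ outside a null set.

Since $s$ is finite and nonincreasing, we have $\int_0^\delta\lambda^{s(t)}\diff t=\infty$ for all $\delta\in(0,T)$, and $s(t)\to\infty$ as $t\to0$. Choose $\Lambda$ with $\int_{\Omega_T}|Du/\Lambda|^{s}\diff z<\infty$. Then in every interval $(0,\delta)$ the inequality
$$
\int_\Omega|Du(t)/\Lambda|^{s(t)}\diff x\le\lambda^{s(t)}
$$
holds on a set of positive measure. We thus find $t_k\to0$ with $u(t_k)\wto u_0$ and $\|Du(t_k)\|_{s(t_k)}\le\Lambda\lambda$. H\"older's inequality and weak lower semicontinuity give $\|Du_0\|_q\le\Lambda\lambda|\Omega|^{1/q}$ for every $1<q<\infty$. Therefore $Du_0\in L^\infty(\Omega)$, a contradiction.
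\end{proof}

\appendix

\section{The linear Stokes system}\label{app:stokes}

\noindent For divergence-free $v$ we have $\DIV Dv=\frac12\Delta v$. Hence, with the Leray projection $\mathbb P$,
$$
\G X(t)=\int_{-\infty}^te^{(t-\tau)\Delta/2}\,\mathbb P\DIV X(\tau)\diff\tau .
$$
The kernel $\mathcal O(t,\cdot)$ of $e^{t\Delta/2}\mathbb P$ is the Oseen tensor. It is smooth for $t>0$ and satisfies the classical bounds
\begin{equation}\label{oseen}
|\p_t^j\nabla^l\mathcal O(t,x)|\le C_{j,l}\,\varrho(t,x)^{-d-l-2j}\qquad(t>0,\ j,l\ge0),
\end{equation}
see \cite{Sol} and \cite[Chapter~11]{LR}. We put $\mathcal O=0$ for $t\le0$. Note that $|\{\varrho<\rho\}|=C\rho^{d+2}$.

\begin{proof}[Proof of Lemma~\ref{lem:K}]
The function $v=\G X$ satisfies the energy identity
$$
\frac12\|v(t)\|_2^2+\int_{-\infty}^t\int_{\R^d}|Dv|^2\diff z=-\int_{-\infty}^t\int_{\R^d}X:Dv\diff z .
$$
Dropping the first term and letting $t\to\infty$ gives \ref{K1}.

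The operator $\G$ is the space-time convolution with a kernel made of the entries of $\nabla\mathcal O$. By \eqref{oseen} this kernel is locally integrable on $\R^{1+d}$. When we evaluate $\G X_n$ on a bounded set, only the values of the kernel on a fixed bounded set matter. There it is the sum of a bounded function and a function with arbitrarily small $L^1$ norm. The convolution of $X_n$ with the first part tends to zero pointwise and boundedly. The convolution with the second part is uniformly small in $L^1$. This proves \ref{K3}.

For \ref{K2}, let $z_0=(t_0,x_0)$ be the corner of $R$ and $\ell$ its spatial side. Away from $\overline R$, the function $K\beta$ is the convolution of $\beta$ with a kernel $k$ made of the entries of $\nabla^2\mathcal O$. Since $\beta$ has mean zero, it suffices to prove that
\begin{equation}\label{horm}
\int_{\R^{1+d}\setminus R^*}|k(z-z')-k(z-z_0)|\diff z\le C\qquad\text{for all }z'\in R .
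\end{equation}
The function $\varrho$ is subadditive, so $\varrho(z-z'')\ge\frac12\varrho(z-z_0)$ for all $z\notin R^*$ and $z''\in R$. We distinguish three cases for $z=(t,x)\notin R^*$.
\begin{itemize}
\item If $t\le t_0$, the integrand vanishes.
\item If $t>t_0+\ell^2$, the mean value theorem and \eqref{oseen} bound the integrand by $C\ell\,\varrho(z-z_0)^{-d-3}$. The integral of this function outside $R^*$ is at most $C$.
\item If $t_0<t\le t_0+\ell^2$, then $|x-x_0|\ge\ell$ and the integrand is at most $C|x-x_0|^{-d-2}$. This region contributes at most $C\ell^2\int_{|x|\ge\ell}|x|^{-d-2}\diff x\le C$.
\end{itemize}
This proves \eqref{horm}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:interior}]
Let $\mathbf e_1,\dots,\mathbf e_d$ be the standard basis. Testing with $\phi=\mathbf e_j\p_i\psi-\mathbf e_i\p_j\psi$, where $\psi\in C_c^\infty(Q)$, shows that the distributions $\omega_{ij}:=\p_iy_j-\p_jy_i$ solve $\p_t\omega_{ij}=\frac12\Delta\omega_{ij}$ in $Q$. Choose a cylinder with $Q'\Subset I''\times B''\Subset Q$, and write $Q'=I'\times B'$. By interior regularity for the heat equation, $\omega_{ij}$ is smooth. As it is a first derivative of $L^1$ functions, we get $\|\nabla\omega_{ij}\|_{L^\infty(I''\times B'')}\le C\|y\|_{L^1(Q)}$.

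Since $\DIV y=0$, we have $\Delta y_j=\sum_i\p_i\omega_{ij}$. For a.e.\ $t\in I'$, the interior gradient estimate for the Poisson equation gives
$$
\|\nabla y(t)\|_{L^\infty(B')}\le C\big(\|\Delta y(t)\|_{L^\infty(B'')}+\|y(t)\|_{L^1(B'')}\big).
$$
Integration over $I'$ finishes the proof.
\end{proof}

\section{Classical results}\label{app:tools}

\begin{lem}[Young measures, {\cite{Ball}, \cite[Chapter~6]{Ped}}]\label{lem:YM}
Let $U$ be a bounded open set and let $Z_n$ be bounded in $L^1(U;\R^k)$. Then a subsequence generates a weakly$^*$ measurable family $(\nu_z)_{z\in U}$ of probability measures with the following properties. Here $\Phi:U\times\R^k\to\R$ is any Carath\'eodory function.
\begin{enumerate}[label=(Y\arabic*)]
\item If $\Phi(\cdot,Z_n)$ is equi-integrable, it converges weakly in $L^1(U)$ to the function $z\mapsto\int\Phi(z,\cdot)\diff\nu_z$.
\item If $\Phi\ge0$, then $\int_A\int\Phi(z,\cdot)\diff\nu_z\diff z\le\liminf_n\int_A\Phi(z,Z_n)\diff z$ for every measurable $A\subset U$.
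\item If $\widetilde Z_n-Z_n\to Z$ in $L^1(U)$, then $\widetilde Z_n$ generates the translates of $\nu_z$ by $Z(z)$.
\end{enumerate}
\end{lem}

\begin{lem}[Korn--Sobolev--Poincar\'e inequality]\label{lem:korn}
There is $C=C(d)$ such that for every cube $P\subset\R^d$ and every $v\in W^{1,2}(P;\R^d)$,
$$
\inf_{\zeta}\|v-\zeta\|_{L^2(P)}\le C\|Dv\|_{L^{s_*}(P)} ,
$$
where the infimum is taken over the rigid motions $\zeta(x)=Ax+\zeta_0$ with $A^\intercal=-A$.
\end{lem}

\noindent For $d\ge3$ this combines the inequalities of Korn and Sobolev. For $d=2$ it is the Sobolev--Poincar\'e inequality for fields with integrable symmetric gradient, see \cite[Chapter~II]{Tem}. The constant does not depend on $P$, because both sides scale in the same way.

\begin{lem}[Monotone evolution equations]\label{lem:monotone}
Let $V\subset H\subset V^*$ be a Gelfand triple of separable Hilbert spaces. Let $\mathcal B(t):V\to V^*$ be weakly measurable in $t$ and Lipschitz uniformly in $t$, with $\mathcal B(\cdot)0\in L^2(0,T;V^*)$. Assume that for some $\alpha>0$ and $\omega\ge0$,
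$$
\langle\mathcal B(t)v-\mathcal B(t)w,v-w\rangle\ge\alpha\|v-w\|_V^2-\omega\|v-w\|_H^2\qquad\text{for all }v,w\in V .
$$
Then for $u_0\in H$ and $f\in L^2(0,T;V^*)$ there is $u\in C([0,T];H)\cap L^2(0,T;V)$ with $\p_tu\in L^2(0,T;V^*)$, $\p_tu+\mathcal B(t)u=f$ and $u(0)=u_0$. Moreover, $\frac{\diff}{\diff t}\|u\|_H^2=2\langle\p_tu,u\rangle$.
\end{lem}

\noindent The substitution $u=e^{\omega t}\widetilde u$ reduces the lemma to the case $\omega=0$. After moving $\mathcal B(t)0$ to the right-hand side, it is a special case of \cite[Theorem~30.A]{Zei}; see also \cite[Chapter~2]{Lions}.

\end{document}
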